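# A counterexample to Hofbauer's conjecture on fictitious play

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hofbauer conjectured in 1995 that a unique, completely mixed Nash equilibrium of a bimatrix game can be stable under the best-response dynamics only if the game is equivalent to a zero-sum game. We disprove this with an explicit rational 3×3 game. Its equilibrium is Lyapunov stable and attracts every solution of the differential inclusion. Continuous-time fictitious play converges at the sharp rate $t^{-1/3}$. The example lies in a seven-parameter family of inequivalent counterexamples, and seven is also the number of parameters of the 3×3 zero-sum games.

## 1. Introduction

Let $(A,B)$ be a bimatrix game in which both players maximize. The *best-response dynamics* is the differential inclusion

$$\frac{dp}{d\sigma}\in \mathrm{BR}_A(q)-p,\qquad \frac{dq}{d\sigma}\in \mathrm{BR}_B(p)-q. \tag{BR}$$

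In the time variable $t=e^\sigma$, this is Brown's continuous-time fictitious play. Solutions are absolutely continuous. They exist from every initial point but need not be unique.

Two games are *equivalent* if they differ by positive rescalings of $A$ and $B$, by constants added to the columns of $A$, and by constants added to the rows of $B$. Equivalent games have the same dynamics.

In zero-sum games fictitious play converges [14], and in continuous time the duality gap is $O(1/t)$ [5, 6]. Hofbauer proposed a converse.

**Conjecture** (Hofbauer [6]; see the statements in [12, 13]). *If a bimatrix game has a unique Nash equilibrium, and this equilibrium is completely mixed and stable under (BR), then the game is equivalent to a zero-sum game.*

### Previous results

The main known results support the conjecture.

- Shapley [15] gave a 3×3 game in which fictitious play approaches a cycle instead of the unique equilibrium.
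- Krishna and Sjöström [10] proved that, in generic games and from generic initial conditions, continuous-time fictitious play cannot converge cyclically to an equilibrium in which both players use more than two strategies.
- Hofbauer and Hopkins [7] proved an analogue for perturbed best-response dynamics. A mixed equilibrium is asymptotically stable under *all* such dynamics if and only if the game is equivalent to a zero-sum game.

In the other direction, van Strien and Sparrow [16] found non-zero-sum games in which uncountably many orbits converge to an unstable interior equilibrium. A 2017 seminar abstract [9], reporting joint work with van Strien and Turaev, claims that the conjecture is false and announces an approach. It gives no example or proof, and I know of no written account. To my knowledge, what follows is the first explicit counterexample with a proof.

### New results

Let

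$$
A=\begin{pmatrix}\varepsilon&-\varepsilon&-\varepsilon/29\\ 0&0&0\\ -7&-9/49&1\end{pmatrix},\qquad
B=\begin{pmatrix}256&2304&0\\ 0&8&72\\ 9&0&1\end{pmatrix},\qquad
\varepsilon=\frac{80}{5651}. \tag{1}
$$

There are no ties within a column of $A$ or within a row of $B$. Put

$$p^*=\tfrac1{289}(1,32,256),\qquad q^*=\tfrac1{578}(65,49,464),\qquad d(p,q)=|p-p^*|+|q-q^*|,$$

where $|\cdot|$ is the $\ell^1$ norm.

**Theorem 1.** *The game (1) has the following properties.*

**(a)** *It is not equivalent to a zero-sum game.*

**(b)** *There is a constant $C$ such that every solution of (BR) satisfies*
$$d(p(\sigma),q(\sigma))\le C\,d(p(0),q(0))^{1/3}\,e^{-\sigma/3}\qquad(\sigma\ge0).$$
*In particular, $(p^*,q^*)$ is the unique Nash equilibrium, and it is Lyapunov stable and globally attracting.*

**(c)** *For a nonempty open set of initial conditions, $\liminf_{\sigma\to\infty} e^{\sigma/3}d(p(\sigma),q(\sigma))>0$.*

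So the conjecture fails whether "stable" means Lyapunov stable, asymptotically stable or globally asymptotically stable. By (c), the dynamics also differs from that of every zero-sum game, where the distance to a unique equilibrium is $O(e^{-\sigma})$.

**Theorem 2.** *The game (1) belongs to a real-analytic family of pairwise inequivalent games, indexed by an open subset of $\mathbb R^7$, each of which satisfies Theorem 1 with its own completely mixed equilibrium.*

In Section 6 we also show that discrete fictitious play, and the time averages of follow-the-regularized-leader dynamics, converge in the game (1).

### Method

Fiez, Sim, Skoulakis, Piliouras and Ratliff [3] study periodic zero-sum games through the Poincaré map over one period. That map preserves volume, and the zero-sum structure gives it a conserved quantity with bounded level sets. Recurrence follows.

We apply the same two ingredients to one period of a best-reply cycle. Up to equivalence, the game (1) is zero-sum on the six profiles of the cycle. The Poincaré map of the cycle therefore has a conserved quantity, and it also preserves volume. Here, however, the conserved quantity changes sign and vanishes on a closed orbit. This forces the map to be unipotent, so cumulative payoff differences grow only polynomially in the number of periods. In Shapley's example they grow exponentially. A seventh profile, which is not zero-sum, returns orbits that drift off the cycle.

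Linear return maps for cyclic fictitious play are classical [4, 10, 15], and their unit determinant is used in [10].

Part (a) is immediate. The functional $\Lambda(E)=E_{11}-E_{13}-E_{21}+E_{23}$ is unchanged by adding row or column constants. Since $\Lambda(A)=30\varepsilon/29$ and $\Lambda(B)=328$ are both positive, no equivalent game is zero-sum.

## 2. Slack coordinates

Below, $c$ and $C$ denote positive constants that depend only on the game and may change from line to line. We write $a^+=\max(a,0)$ and $a^-=\max(-a,0)$.

For $P,Q\in\mathbb R^3$, put $u=AQ$ and $v=B^{\top}P$. Define the *slacks*

$$r_i=\max_k u_k-u_i,\qquad s_j=\max_l v_l-v_j,\qquad z=Z(P,Q)=(r_1,r_2,r_3;\,s_1,s_2,s_3).$$

The best replies are the strategies with zero slack.

The vector $AQ$ has equal entries exactly when $Q\in\mathbb Rq^*$. Likewise, $B^\top P$ has equal entries exactly when $P\in\mathbb Rp^*$. Hence, on pairs of mixed strategies, $|Z(p,q)|$ is a continuous, positively homogeneous function of $(p-p^*,q-q^*)$ that vanishes only at the origin. Therefore

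$$c\,d(p,q)\le|Z(p,q)|\le C\,d(p,q). \tag{2}$$

For the same reason, every sufficiently small $z\ge0$ with $\min r=\min s=0$ equals $Z(p,q)$ for some mixed strategies $p,q$.

A *path* is a Lipschitz curve $(P(t),Q(t))$, $t\ge0$, such that for almost every $t$ the derivatives $x=\dot P$ and $y=\dot Q$ are mixed strategies with $x\cdot r=y\cdot s=0$. Every solution of (BR) gives a path through

$$t=e^\sigma-1,\qquad (P,Q)=e^\sigma(p,q),\qquad z(t)=e^\sigma Z(p(\sigma),q(\sigma)). \tag{3}$$

Our main estimate is the following.

**Proposition 3.** *Every path satisfies $|z(t)|\le C|z(0)|^{1/3}\,(|z(0)|+t)^{2/3}$.*

Along any path, $|\dot z|\le C$. At almost every time, each vanishing slack has derivative zero, because slacks are nonnegative. Write $I=\{i:r_i=0\}$ and $J=\{j:s_j=0\}$. Then, almost everywhere,

$$\operatorname{supp}x\subseteq I,\quad \operatorname{supp}y\subseteq J,\quad Ay\text{ is constant on }I,\quad B^\top x\text{ is constant on }J. \tag{4}$$

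It follows that $\dot z=\sum_{i,j}x_iy_jV^{ij}$, where $V^{ij}$ has entries $\dot r_k=A_{ij}-A_{kj}$ and $\dot s_l=B_{ij}-B_{il}$:

| $ij$ | $(\dot r_1,\dot r_2,\dot r_3)$ | $(\dot s_1,\dot s_2,\dot s_3)$ |
|---|---|---|
| 11 | $(0,\ \varepsilon,\ 7+\varepsilon)$ | $(0,\ -2048,\ 256)$ |
| 12 | $(0,\ -\varepsilon,\ 9/49-\varepsilon)$ | $(2048,\ 0,\ 2304)$ |
| 22 | $(\varepsilon,\ 0,\ 9/49)$ | $(8,\ 0,\ -64)$ |
| 23 | $(\varepsilon/29,\ 0,\ -1)$ | $(72,\ 64,\ 0)$ |
| 33 | $(1+\varepsilon/29,\ 1,\ 0)$ | $(-8,\ 1,\ 0)$ |
| 31 | $(-7-\varepsilon,\ -7,\ 0)$ | $(0,\ 9,\ 8)$ |
| 21 | $(-\varepsilon,\ 0,\ 7)$ | $(0,\ -8,\ -72)$ |
| 13 | $(0,\ -\varepsilon/29,\ -1-\varepsilon/29)$ | $(-256,\ -2304,\ 0)$ |
| 32 | $(\varepsilon-9/49,\ -9/49,\ 0)$ | $(-9,\ 0,\ -1)$ |

Let $\mathcal C_{ij}$ be the *cell* of states with $I=\{i\}$ and $J=\{j\}$. It is relatively open, and $\dot z=V^{ij}$ in it. Put $\mathcal O=\mathcal C_{11}\cup\mathcal C_{12}$.

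We use the following uniqueness principle.

**(U)** If one player has a unique best reply, it remains unique for a short time. During that time the opponent's payoff vector moves linearly, with three distinct slopes. So the opponent's best reply is unique except at finitely many instants, and the path is locally determined.

## 3. One lap

Define linear forms in $z$ by

$$
\begin{aligned}
\tau_1&=s_2/2048,\\
\tau_2&=\tau_1+r_2/\varepsilon,\\
\tau_3&=s_3/64+4\tau_1+36\tau_2,\\
\tau_4&=r_3+(7+\varepsilon)\tau_1+(\tfrac9{49}-\varepsilon)\tau_2+\tfrac9{49}\tau_3,\\
\tau_5&=s_1/8+256\tau_2+\tau_3+9\tau_4,
\end{aligned}
\tag{5}
$$

and

$$\alpha=\frac{\tau_5}7,\qquad \beta=\tau_3+\frac{\tau_4+\tau_5}{29},\qquad \theta=\frac{7\alpha+\varepsilon\beta}{7+\varepsilon},$$

$$G=10\alpha-9\beta,\qquad \varphi=s_2-2s_3-r_2.$$

Call a state *good* if it lies in $\mathcal O$ and has $G>0$. From the table,

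$$\varphi(V^{ij})=136,\ 128,\ 64,\ 0,\ \tfrac{107}{49},\ 0\quad\text{for } ij=21,\ 22,\ 23,\ 31,\ 32,\ 33. \tag{6}$$

**Lemma 4.** *If $z\ge0$, $z\ne0$, $r_1=0$ and $s_2\ge2s_3$, then $G(z)>0$.*

*Proof.* Substituting for $\tau_5$ gives

$$203\,G=227\tau_5-63\tau_4-1827\tau_3=\tfrac{227}8s_1+58112\tau_2+1980\tau_4-1600\tau_3 .$$

The hypotheses imply

$$\tau_4\ge r_3+7\tau_1+\tau_3/6,\qquad \tau_3\le20\tau_1+36\tau_2,\qquad \tau_1\le\tau_2 .$$

Applying these in turn,

$$
\begin{aligned}
203\,G-\tfrac{227}8s_1-1980r_3&\ge58112\tau_2+13860\tau_1-1270\tau_3\\
&\ge12392\tau_2-11540\tau_1\ \ge\ 852\tau_2 .
\end{aligned}
$$

If $s_1=r_3=\tau_2=0$, then also $r_2=s_2=s_3=0$, so $z=0$. ∎

**Lemma 5.** *Let a path start at $z\in\mathcal O$, and evaluate the forms above at $z$.*

**(i)** *The path spends times $\tau_1,\dots,\tau_5$ in $\mathcal C_{11},\mathcal C_{12},\mathcal C_{22},\mathcal C_{23},\mathcal C_{33}$, in this order. (If $z\in\mathcal C_{12}$, then $\tau_1=0$.)*

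**(ii)** *Suppose that $z$ is good. If $\alpha\ge\beta$, the path next spends time $\theta$ in $\mathcal C_{31}$. If $\alpha<\beta$, it spends time $\alpha$ in $\mathcal C_{31}$ and then time $\beta-\alpha$ in $\mathcal C_{21}$. In both cases it then enters $\mathcal C_{11}$ and is good again.*

*Proof.* In each of the five cells in (i), exactly one positive slack decreases and the other three increase. At each exit one player has a unique best reply, so (U) applies. The formulas (5) are the exit times read from the table. The path leaves $\mathcal C_{33}$ at

$$z^\dagger=(7\alpha+\varepsilon\beta,\ 7\alpha,\ 0;\ \ 0,\ 64\tau_4+7\alpha,\ 0)$$

and enters $\mathcal C_{31}$.

As long as column 1 is the unique best reply, at time $t$ after $z^\dagger$ we have

$$u_3-u_2=7(\alpha-t),\qquad u_1-u_2=\varepsilon(t-\beta).$$

This gives the row switches stated in (ii). We must check that $s_2$ and $s_3$ stay positive until row 1 takes over.

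If $\alpha\ge\beta$, then $s_3=8t>0$. If $\alpha<\beta$, then $s_3$ rises to $8\alpha$ and falls to $8\alpha-72(\beta-\alpha)=8G>0$. Moreover, $\varphi(z^\dagger)=64\tau_4>0$, and $\varphi$ does not decrease, by (6). Hence $s_2>2s_3>0$ after $z^\dagger$, up to and including the entry point to $\mathcal C_{11}$.

Lemma 4 gives $G>0$ at that entry point. By continuity, the path is good just after it. ∎

## 4. Every path is captured

This section deals with all other behaviour of the inclusion, including sliding along ties and non-unique continuations. Put

$$L=799r_1+7201r_3+100s_1+700s_3\ \ge 0.$$

**Lemma 6.** *At almost every time with $z\notin\mathcal O\cup\{0\}$, we have $\dot L\le-\frac12$. If in addition $z\notin\mathcal C_{13}$ and $\varphi<0$, then $\dot\varphi\ge0$.*

*Proof.* Consider a time at which (4) holds.

Suppose first that $x_1=0$. Then $\dot z$ is a convex combination of the vectors $V^{2j}$ and $V^{3j}$. Since $11<799\varepsilon<12$,

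$$L(V^{21})=L(V^{31})=7-799\varepsilon<-4,\qquad L(V^{23})=L(V^{33})=\tfrac{799\varepsilon}{29}-1<-\tfrac12 .$$

Also, $L(V^{22})$ and $L(V^{32})$ are below $-1000$. Together with (6), this proves both claims.

Now suppose that $x_1>0$, so that $1\in I$. If $I=\{1\}$, then $J$ is a singleton, because row 1 of $B$ has no ties. So $z\in\mathcal C_{13}$, and $L(V^{13})<-1000$.

If $|I|=3$, then $y=q^*$ has full support, so $z=0$. The same conclusion holds if $|J|=3$. The case $|I|=2$, $|J|=1$ is impossible, because no column of $A$ has ties. This leaves $|I|=|J|=2$.

- *Case $I=\{1,2\}$.* The equation $(Ay)_1=(Ay)_2$ forces $y_1>0$. Column 2 beats column 1 in both rows of $I$, so $J=\{1,3\}$ and $y=(1,0,29)/30$. Then $\dot L=7201\dot r_3=-7201\cdot\frac{22}{30}$, and $\varphi=s_2\ge0$.

- *Case $I=\{1,3\}$.* The equation $(Ay)_1=(Ay)_3$ forces $y_3>0$. Column 1 beats column 3 in both rows of $I$, so $J=\{2,3\}$ and $x=(1,0,2304)/2305$. Then $\dot L=100\dot s_1=-100\cdot\frac{18688}{2305}$, and $\dot\varphi=-\dot r_2=-(Ay)_1>0$. ∎

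**Lemma 7.** *Every path reaches $0$ or a good state within time $C|z(0)|$.*

*Proof.* We stop if the path reaches $0$. By Lemma 6, it reaches $\mathcal O$ within time $C|z(0)|$. By Lemma 5(i), it then leaves $\mathcal C_{22}$ at a time $t'\le C|z(0)|$. At that moment $r_2=s_2=s_3=0$. So $\varphi(z(t'))=0$ and $z(t')\notin\mathcal C_{13}$.

All four positive slacks decrease in $\mathcal C_{13}$. Traced backwards, a path in this cell therefore never meets its boundary, so the cell cannot be entered. In particular, our path avoids $\mathcal C_{13}$ after $t'$.

Let $t''=\inf\{t\ge t':z(t)\in\mathcal O\cup\{0\}\}$. Lemma 6 gives

$$t''\le t'+2L(z(t'))\le C|z(0)|.$$

It also shows that $\varphi^-$ is nonincreasing on $[t',t'']$, so $\varphi(z(t''))\ge0$.

Suppose that $z(t'')\ne0$. Then the path is in $\mathcal O$ at times arbitrarily close to $t''$. So $z(t'')$ has $r_1=0$ and $s_2\ge2s_3$. By Lemma 4 and continuity, one of these nearby states is good. ∎

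## 5. The Poincaré map

Once a path is good, Lemma 5 applies repeatedly. Let $t_0<t_1<\cdots$ be its subsequent crossing times from $\mathcal C_{11}$ to $\mathcal C_{12}$, and put $z_k=z(t_k)$. These points lie in the three-dimensional space

$$\Pi=\{z\in\mathbb R^6:r_1=s_1=s_2=0\}.$$

Define a linear map $M:\Pi\to\Pi$ as follows. Move successively along

$$V^{12},\ V^{22},\ V^{23},\ V^{33},\ V^{31},\ V^{11}$$

until, respectively, $r_2,\ s_3,\ r_3,\ s_1,\ r_1,\ s_2$ vanishes. Negative times and negative coordinates are allowed in this definition. The first five times are $\tau_2,\tau_3,\tau_4,\tau_5,\theta$.

If $\alpha\ge\beta$ at $z_k$, then $z_{k+1}=Mz_k$. For the other case, note that

$$\alpha V^{31}+(\beta-\alpha)V^{21}=\theta V^{31}+(\beta-\theta)V^{11}+(\beta-\alpha)\Big[V^{21}-\frac{\varepsilon V^{31}+7V^{11}}{7+\varepsilon}\Big].$$

Let $w\in\Pi$ be the projection of the bracketed vector along $V^{11}$ onto $\{s_2=0\}$. Then in both cases

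$$z_{k+1}=Mz_k+(\beta-\alpha)^+\,w. \tag{7}$$

**Volume is preserved.** Each of the six steps replaces one of the three coordinates by a new one:

$$r_2\to s_1,\quad s_3\to r_1,\quad r_3\to s_2,\quad s_1\to r_2,\quad r_1\to s_3,\quad s_2\to r_3 .$$

After all six steps, $r_2,r_3,s_3$ are back in their original positions. The determinant of a step is the growth rate of the new coordinate divided by the rate of decrease of the old one. Hence

$$\det M=\frac{2048}{\varepsilon}\cdot\frac{\varepsilon}{64}\cdot\frac{64}{1}\cdot\frac18\cdot\frac{8}{7+\varepsilon}\cdot\frac{7+\varepsilon}{2048}=1 .$$

**There is a closed orbit.** Let $z^*=(0,\varepsilon,7+\varepsilon;\,0,0,768)$. At $z^*$,

$$(\tau_2,\tau_3,\tau_4,\tau_5)=(1,48,16,448),\qquad \alpha=\beta=\theta=64 .$$

The fifth step ends at $(0,0,0;\,0,2048,512)$. The sixth takes time 1 and ends at $z^*$. Thus $Mz^*=z^*$.

**There is a conserved quantity.** Define

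$$h=\frac{24064r_2-23664r_1}{\varepsilon}+25088(r_3-r_2)+302s_1+65s_2-260s_3 .$$

Using $400/\varepsilon=28255$, the contributions to $h(V^{ij})$ are:

| $ij$ | 11 | 12 | 22 | 23 | 33 | 31 | 21 |
|---|---|---|---|---|---|---|---|
| from $r$ | 199680 | −19456 | −19056 | −25904 | 2351 | 1495 | 199280 |
| from $s$ | −199680 | 19456 | 19056 | 25904 | −2351 | −1495 | 18200 |

Therefore $h\circ M=h$ and $h(w)=217480$. Up to row and column constants, $h(V^{ij})$ equals $28255A_{ij}+107B_{ij}$. This is the sense in which the game is zero-sum on the cycle. The conserved quantity vanishes on the closed orbit:

$$h(z^*)=24064+175616-199680=0 .$$

**Normal form.** Define

$$X=7(r_2-r_1)/\varepsilon+r_2-r_3 .$$

Then $X(z^*)=0$ and $X(z^\dagger)=7(\alpha-\beta)$. For $j=1,2,3$, the value of $X(V^{ij})$ is $0$, $-\frac{352}{49}$, $\frac{22}{29}$ respectively. In particular, $X$ is constant while column 1 is played. So $X(w)=0$, and the coefficient of $w$ in (7) is $X(z_{k+1})^-/7$.

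**Lemma 8.** *On $\Pi$ we have $X\circ M=X+\mu h$, where $\mu=55/181888$. Moreover, $(M-\mathrm{Id})^2z=\lambda\,h(z)\,z^*$ for a constant $\lambda>0$, and $(M-\mathrm{Id})^3=0$.*

*Proof.* The forms $X$ and $h$ are independent on $\Pi$ and vanish at $z^*$. They are thus coordinates on $\Pi/\mathbb Rz^*$. The map induced by $M$ on this quotient has determinant 1 and preserves $h$. Hence $X\circ M=X+\mu h$ for some $\mu$.

To find $\mu$, take the vector whose only nonzero coordinate is $s_3=64$. It has $X=0$, $h=-16640$ and $(\tau_2,\dots,\tau_5)=(0,1,\frac9{49},\frac{130}{49})$. So

$$-16640\,\mu=-\frac{352}{49}+\frac{22}{29}\cdot\frac{139}{49}=-\frac{7150}{1421},$$

which gives the stated value.

Next take $\zeta=(0,0,260;\,0,0,25088)$, for which $h=0$ and $X=-260$. The map $M$ changes neither of these values, so $M\zeta=\zeta+\nu z^*$ with $\nu=r_2(M\zeta)/\varepsilon$. At $\zeta$ we have $(\tau_2,\dots,\tau_5)=(0,392,332,3380)$ and $\alpha<\theta<\beta=520$. The last two steps of $M$ give

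$$\nu=-\frac{260}{7+\varepsilon}+\frac{64\cdot332+3380+9\theta}{2048}<-37+15<0 .$$

For any $z\in\Pi$, the vector $(M-\mathrm{Id})z$ equals $-\mu h(z)\zeta/260$ modulo $z^*$. The second claim follows with $\lambda=-\mu\nu/260$. The third follows from the second. ∎

Put $X_k=X(z_k)$ and $Y_k=\mu h(z_k)$. Equation (7) now gives the exact recurrence

$$X_{k+1}=X_k+Y_k,\qquad Y_{k+1}=Y_k+\kappa X_{k+1}^-,\qquad \kappa=\frac{217480\,\mu}{7}>9 . \tag{8}$$

This is one of the piecewise linear area-preserving maps studied by Lagarias and Rains [11]. It describes a free particle that bounces off a wall at $X=0$.

**Lemma 9.** *At most two indices $k\ge1$ have $X_k<0$. For all $k$, we have $|Y_k|+X_k^-\le C|z_0|$.*

*Proof.* If there is no such index, then $Y_k=Y_0$ for all $k$ and we are done. Otherwise, let $m\ge1$ be the first one. Then $Y_{m-1}=Y_0$ and $X_m^-\le|X_0|+|Y_0|$.

If also $X_{m+1}<0$, then (8) gives

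$$X_{m+2}=(\kappa-2)|X_{m+1}|+|X_m|>0 .$$

So $X_n<0\le X_{n+1}$ for some $n\in\{m,m+1\}$. Then $Y_n>0$. By induction, $Y_k=Y_n$ and $X_k\ge0$ for all $k>n$. The bound follows from at most two applications of (8). ∎

## 6. Proof of Theorem 1

### Proof of Proposition 3

First consider a path from its crossing time $t_0$ onwards. Put $\rho=|z_0|$ and $N_k=|z_k|$. Since $z_k\ge0$, the number $N_k$ is a fixed linear function of $z_k$.

By Lemma 5, the length of a lap is at most $CN_k$. Each positive coordinate of $z_k$ reaches zero during the lap, and speeds are bounded. Hence

$$cN_k\le t_{k+1}-t_k\le CN_k . \tag{9}$$

By Lemma 9, $z_{k+1}=Mz_k$ for all large $k$. By Lemma 8, $z_k$ is then a nonzero polynomial in $k$. So $\sum N_k=\infty$ and $t_k\to\infty$.

We have

$$z_{k+1}-z_k=(M-\mathrm{Id})z_k+\tfrac17X_{k+1}^-\,w,$$

and $(M-\mathrm{Id})z_k$ is a linear function of $(X_k,Y_k)$. By (8) and Lemma 9, the second differences of $z_k$ are therefore $O(\rho)$. So there is a constant $D$, depending only on the game, such that

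$$|N_{k+2}-2N_{k+1}+N_k|\le D\rho,\qquad N_k\le D\rho\,(k+1)^2 .$$

Fix $k$ and put $m=\sqrt{N_k/(D\rho)}\le k+1$. For each integer $j$ with $0\le j<m/2$, we have $2j\le k$ and

$$N_k-2N_{k-j}+N_{k-2j}\le D\rho j^2\le N_k/4 .$$

Since $N_{k-2j}\ge0$, this gives $N_{k-j}\ge\frac38N_k$. There are at least $m/2$ such integers $j$. Summing over them and using (9),

$$N_k^{3/2}\le C\rho^{1/2}\sum_{j\le k}N_j\le C\rho^{1/2}(t_k-t_0+N_k)\le C\rho^{1/2}(\rho+t_k-t_0).$$

The last step uses the speed bound $N_k\le\rho+C(t_k-t_0)$. On $[t_k,t_{k+1}]$ we have $|z(t)|\le CN_k$. Therefore

$$|z(t)|\le C\rho^{1/3}(\rho+t-t_0)^{2/3}\qquad(t\ge t_0). \tag{10}$$

Now take any path, and suppose that $z$ does not vanish on $[0,t]$. If $t\le C|z(0)|$, the speed bound proves the proposition. Otherwise, Lemmas 7 and 5 provide a crossing time $t_0\le C|z(0)|$ with $\rho\le C|z(0)|$, and (10) proves it.

Finally, suppose that $z(t)\neq0$ but $z$ vanishes earlier. Let $t'<t$ be its last zero. Apply the estimate just proved on $[t'+\delta,t]$ and let $\delta\downarrow0$. This gives $z(t)=0$, a contradiction. So a path that reaches $0$ stays there, and the proposition holds for all paths. ∎

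### Proof of Theorem 1(b)

Combine (2), (3) and Proposition 3, and use that $d$ is bounded. Every Nash equilibrium is a constant solution of (BR), so uniqueness follows. ∎

### Proof of Theorem 1(c)

Consider the states in $\mathcal C_{12}$ with $G>0$, $h>0$ and $\alpha>\beta$. They form a relatively open cone. To see that it is nonempty, choose a point of $\Pi$ near $z^*$ with $X,h>0$. At this point $G>0$ and $7(\alpha-\beta)=X+\mu h>0$. Now follow $V^{12}$ for a short time.

The preimage of this cone under $Z$ contains a nonempty open set of mixed profiles. From any of them, $X_0>0$ and $Y_0>0$. By (8) and Lemma 8,

$$z_k=M^kz_0=\binom k2\lambda\,h(z_0)\,z^*+O(k).$$

After division by $k^2$, the $k$-th lap converges to a positive multiple of the closed orbit, which avoids $0$. So $|z(t)|$ is of order $k^2$ throughout that lap. By (9), $t$ is of order $k^3$. Thus $|z(t)|$ is of order $t^{2/3}$, and (2) and (3) give the claim. ∎

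### Other learning rules

The next corollary uses a standard rescaling argument; compare [1, 5, 8].

**Corollary 10.** *Let $x(t),y(t)$ be measurable mixed strategies in the game (1), and put $P(t)=\int_0^tx$ and $Q(t)=\int_0^ty$. If $x(t)\cdot r(t)+y(t)\cdot s(t)=o(t)$, then $(P(t),Q(t))/t\to(p^*,q^*)$.*

*Proof.* Let $T_n\to\infty$, and consider the curves $t\mapsto(P(T_nt),Q(T_nt))/T_n$. Along a subsequence, they and their slacks converge locally uniformly, and their derivatives converge weak-\*. The hypothesis implies that the limit satisfies $\int_0^T(x\cdot r+y\cdot s)\,dt=0$ for every $T$. The limit is therefore a path with $z(0)=0$. Proposition 3 gives $z(1)=0$, and (2) completes the proof. ∎

The quantity $x\cdot r+y\cdot s$ is bounded for discrete fictitious play, simultaneous or alternating, with any tie-breaking. It is also bounded for follow-the-regularized-leader with bounded regularizers, in continuous time or with any fixed step size. This includes multiplicative weights and interior orbits of the replicator dynamics. All these processes converge to $(p^*,q^*)$ in time average.

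## 7. Proof of Theorem 2

Each equivalence class near (1) has a unique representative in which row 2 of $A$ is zero, $A_{33}=1$, $B_{13}=B_{21}=B_{32}=0$ and $B_{31}-B_{33}=8$.

**Parameters.** Fix $T_{12}=1$ and $g_3=8$. Choose seven parameters

$$(T_{11},T_{22},T_{23},T_{33},T_{31},g_1,g_2)\quad\text{near}\quad(1,48,16,448,64,2048,64),$$

and choose $A_{11}=\varepsilon$ near $80/5651$. Set the other $T_{ij}$ to zero. Let $R_i$ and $S_j$ be the row and column sums of $T$. With indices modulo 3, determine the remaining payoffs by

$$A_{11}T_{11}+A_{12}T_{12}=0,\qquad A_{33}T_{33}+A_{31}T_{31}=0,\qquad AS=0,$$

$$B_{i,i+1}=B_{ii}+g_i,\qquad B_{ii}R_i=g_{i+1}R_{i+1}-\sum_kg_kT_{k,k+1}.$$

The base values give the game (1). These equations say that each slack decreases during the six-cycle by exactly as much as it increases. More precisely, the cycle has a closed orbit with durations $T_{ij}$, and $r=0$ at its switch from profile 31 to profile 11. The normalized vectors $R$ and $S$ form a completely mixed equilibrium.

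As before, $M$ has a fixed vector $z^*$, and $\det M=1$ by the same telescoping product. The form

$$X=|A_{31}|(r_2-r_1)/A_{11}+r_2-r_3$$

vanishes at $z^*$ and on every $V^{i1}$.

**Tuning $\varepsilon$.** We impose the single condition $\operatorname{tr}M=3$. Hold the seven parameters at their base values and vary $\varepsilon$, keeping the formula for $h$. Put $\delta=400/\varepsilon-28255$.

We still have $h(z^*)=0$. The only changes in the table of $h(V^{ij})$ are $h(V^{33})=\delta$ and $h(V^{31})=-7\delta$. Therefore

$$h\circ M=h+7\delta(\alpha-\theta)=h+\frac{\varepsilon\delta}{7+\varepsilon}\,X\circ M .$$

Together with $\det M=1$, this again gives $X\circ M=X+\mu h$. The test vector in Lemma 8 gives the same value of $\mu$. Hence

$$\operatorname{tr}M=3+\mu\,\frac{400-28255\,\varepsilon}{7+\varepsilon}.$$

The derivative at $\varepsilon=80/5651$ is nonzero. By the implicit function theorem, the condition $\operatorname{tr}M=3$ determines $\varepsilon$ as an analytic function of the seven parameters.

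**The proof persists.** For these games, the map induced on $\Pi/\mathbb Rz^*$ has trace 2 and determinant 1. So $Y=X\circ M-X$ is $M$-invariant. By continuity, $X$ and $Y$ remain independent, $(M-\mathrm{Id})^2z$ remains a positive multiple of $Y(z)z^*$, and (8) holds with $\kappa>2$.

In Sections 3 and 4, adjust the coefficients of $s_3$ and $r_2$ in $\varphi$ so that it still vanishes on $V^{31}$ and $V^{33}$. Let $8G$ again be the linear form giving $s_3$ at the end of the visit to $\mathcal C_{21}$. Both forms depend continuously on the game. Lemma 4 persists by compactness of the slice $|z|=1$ of its cone. Every other numerical inequality used in those sections is strict, as are $\Lambda(A)>0$ and $\Lambda(B)>0$. So Theorem 1 holds for all parameters near the base values.

**The games are inequivalent.** Since $M$ is a single Jordan block, its fixed line is unique. The normalized game therefore determines the durations $T_{ij}$, as well as $g_1$ and $g_2$. Distinct parameters thus give inequivalent games. ∎

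The family has codimension three among equivalence classes of 3×3 games, as the zero-sum games do. The present results do not decide whether the conclusion of the conjecture holds for almost every game.
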